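# A short proof of the Schwarzschild–de Sitter uniqueness theorem, in every dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Borghini and Mazzieri characterized the three-dimensional Schwarzschild–de Sitter and Nariai solutions by the equality of the virtual masses on the two sides of the maximum set of the static potential. Borghini, Chruściel and Mazzieri later removed a connectedness hypothesis. We give a short proof that needs no connectedness of the horizons and works in every dimension. It rests on one comparison principle, proved by rescaling the potential and then applied a second time with a perturbed mass. The same principle gives the sharp area bounds of Borghini and Mazzieri, with stronger rigidity.

## 1. Introduction

### Setting

A *static triple* $(M,g,u)$ consists of a compact connected Riemannian manifold of dimension $n\ge3$ with nonempty boundary, and a smooth function $u$, positive in the interior and zero on $\partial M$, such that

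$$u\,\mathrm{Ric}=\nabla^2u+nu\,g,\qquad \Delta u=-nu. \tag{1}$$

We normalize $\max u=1$. Isometries and coverings of triples are required to preserve $u$.

The components of $\partial M$ are the *horizons*. On each of them $|\nabla u|$ is constant, and this constant is the *surface gravity*. The components of $\{u<1\}$ are the *regions*. For a region $N$, put

$$\partial N=N\cap\partial M,\qquad \kappa(N)=\max_{\partial N}|\nabla u|,\qquad \Sigma_N=\overline N\cap\overline{M\setminus\overline N}.$$

Let $m_{\max}=\sqrt{(n-2)^{n-2}/n^n}$ and $r_0(m)=((n-2)m)^{1/n}$. Let $(E^{n-1},h)$ be closed and connected, with $\mathrm{Ric}_h=(n-2)h$. For $0<m<m_{\max}$, the *model of mass $m$* with fibre $E$ is the generalized Schwarzschild–de Sitter triple

$$[r_-,r_+]\times E,\qquad g=\frac{dr^2}{1-r^2-2mr^{2-n}}+r^2h,\qquad u=\mathrm{const}\cdot\sqrt{1-r^2-2mr^{2-n}},$$

where $r_-(m)<r_+(m)$ are the positive zeros of the radicand. The model of mass $m_{\max}$ is the generalized Nariai triple

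$$[0,\pi]\times E,\qquad g=\tfrac1n\big(d\theta^2+(n-2)h\big),\qquad u=\sin\theta,$$

for which we set $r_\pm=r_0=\sqrt{(n-2)/n}$. An orientable three-dimensional model has the round sphere as its fibre.

Let $k_\pm(m)$ be the surface gravity of the model horizon of radius $r_\pm(m)$. Following [BM1, BM2], a region is *outer with virtual mass $m$* if $\kappa(N)=k_+(m)$, and *inner with virtual mass $m$* if $\kappa(N)=k_-(m)$. The "cylindrical" regions of [BM2], for which $\kappa(N)=k_\pm(m_{\max})=\sqrt n$, count here as both outer and inner. Throughout, masses lie in $(0,m_{\max}]$.

### Results

**Theorem A (uniqueness).** *Let $N_+$ and $N_-$ be distinct regions whose closures meet. Suppose that $\kappa(N_+)\le k_+(m_+)$ and $\kappa(N_-)\le k_-(m_-)$. Then $m_-\le m_+$. If $m_-=m_+$, the triple is isometric to a model of that mass.*

The set $\{u=1\}$ has empty interior, because $\Delta u=-n$ there. So if there are exactly two regions, their closures cover $M$ and must meet.

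In the next two theorems, $N$ is an outer region (upper sign) or an inner region (lower sign) with virtual mass $m$.

**Theorem B (upper area bound).** *Let $S\subset\partial N$ be a horizon with surface gravity $\kappa(N)$. Its scalar curvature satisfies*

$$R^S\ge\frac{(n-1)(n-2)}{r_\pm(m)^2}.$$

*If equality holds at one point, the triple is isometric to a model of mass $m$ or, when $m=m_{\max}$, is covered by one.*

Integration gives $(n-1)(n-2)|S|\le r_\pm^2\int_SR^S$. If $n=3$ and $M$ is orientable, Gauss–Bonnet shows that $S$ is a sphere and $|S|\le4\pi r_\pm^2$.

**Theorem C (lower area bound).** *We have $|\partial N|\ge(r_\pm/r_0)^{n-1}|\Sigma_N|$, with equality if and only if the triple is isometric to a model of mass $m$.*

In particular, $|\Sigma_N|\le4\pi r_0^2$ when $n=3$ and $\partial N$ is connected.

### Previous results

Borghini and Mazzieri [BM2, Theorem 1.9] proved the uniqueness theorem for orientable three-dimensional triples with exactly two regions and with $\partial N_+$ connected. They also proved the area bounds [BM2, Theorems 1.4–1.6 and Corollary 1.7]. Their rigidity statement for the upper bound assumes $S=\partial N$ and equality in the integrated inequality. (For $n=4$ they name only the fibre $\mathbb S^3$, but its smooth quotients attain equality too.) Their proof uses a conformal change, a reverse Łojasiewicz inequality, the stratification of analytic sets, a monotonicity formula, weighted integral identities and Gauss–Bonnet. It treats the Nariai case separately.

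The simplest and strongest earlier proof that I know is due to Borghini, Chruściel and Mazzieri [BCM]. They prove the mass inequality for adjacent regions, and uniqueness for $n=3$ without connectedness of $\partial N_+$ [BCM, Theorem 1.1]. They use the reverse Łojasiewicz inequality, the Łojasiewicz structure theorem, an exclusion of singularities of the interface, a fourth-order expansion along it, and the Cauchy–Kovalevskaya theorem. Their criterion in general dimension [BCM, Theorem 1.2] assumes that the interface is umbilic and Einstein.

Some hypothesis is needed for uniqueness, as the multi-black-hole solutions of LeFloch–Rozoy [LR] and McCormick [Mc] show.

### What is new

The proof below has three simplifications.

1. The gradient estimate is proved by rescaling $u$ until it first touches the model. The contact point lies away from $\{u=1\}$, so no analysis near that set is needed.
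2. One application of the implicit function theorem shows that the interface is smooth.
3. If the gradient estimate is strict, it also holds near the interface for a slightly different mass, and this makes the mass inequality strict. So we never have to determine the geometry of the interface.

Outer, inner and cylindrical regions are treated together. To my knowledge, the uniqueness in Theorem A is new for $n\ge4$, and so is the one-point rigidity in Theorem B.

Comparing $|\nabla u|^2$ with its value on a model goes back, for static metrics, at least to Beig–Simon [BS] and Chruściel–Simon [CS]. Identity (9) below is a form of the elliptic inequality used there and in [BM2]. Rescaling is familiar from gradient comparison for eigenfunctions [K, BQ]. The expansion at a horizon comes from [CS, LN], and comparing the two sides of the interface comes from [BM2, BCM]. No result of these papers is used.

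Beyond basic differential geometry, we use two classical facts.

* **Hopf's maximum principle** and boundary point lemma [GT, §3.2]. We need the former in this form: if $w\le0$ is smooth and $\Delta w+\langle Y,\nabla w\rangle+\beta w\ge0$, with $Y$ and $\beta$ locally bounded, then $\{w=0\}$ is open. The sign of $\beta$ is irrelevant, since $\beta$ may be replaced by $\min(\beta,0)$.
* **Analyticity** [MzH, C]. Solutions of (1) are real analytic in harmonic coordinates on $\{u>0\}$. We use this only to extend an isometry from one region to all of $M$.

## 2. Preliminaries

Tracing (1) shows that the scalar curvature is $R=n(n-1)$. Hence $Z=\mathrm{Ric}-(n-1)g$ satisfies

$$\operatorname{tr}Z=0,\qquad \operatorname{div}Z=0,\qquad \nabla^2u=u(Z-g). \tag{2}$$

On $\partial M$ we have $\nabla u\ne0$ by the boundary point lemma, and $\nabla^2u=0$. So horizons are totally geodesic and have constant positive surface gravity.

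A region $N$ is open, and $\overline N\setminus N$ lies in $\{u=1\}$, where $\nabla u=0$. Thus $N\cap\{u\le\lambda\}$ is compact for $\lambda<1$. Also $\partial N\neq\emptyset$, since $\Delta u<0$ excludes interior minima.

### The models as one family

For $a\in\mathbb R$, define on the interval $\{t:1+at>0\}$ the functions

$$y=1+at,\qquad f=\int_0^t\big(1+(n-1)y^{-n}\big)\,dt,\qquad V=1-2\int_0^tf\,dt.$$

Define $m=m(a)$ by $r_0(m)^{-2}=a^2+\frac n{n-2}$. It is a strictly decreasing function of $|a|$, with range $(0,m_{\max}]$. Integration gives

$$af=y-y^{1-n},\qquad a^2V=r_0^{-2}-y^2-\tfrac2{n-2}\,y^{2-n}. \tag{3}$$

For $a=0$ we have $V=1-nt^2$. In all cases $V$ is strictly concave and tends to $-\infty$ at both ends of its domain. So it has exactly two zeros $t_-<0<t_+$, both simple.

The triple

$$[t_-,t_+]\times E,\qquad g=V^{-1}dt^2+y^2r_0^2\,h,\qquad u=\sqrt V$$

is the model of mass $m(a)$. To see this, substitute $r=r_0y$ if $a\ne0$, and $\sqrt n\,t=-\cos\theta$ if $a=0$. Replacing $a$ by $-a$ amounts to replacing $t$ by $-t$.

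Let $k(a)$ and $\rho(a)=r_0\,y(t_+)$ be the surface gravity and radius of the horizon $t=t_+$. They equal $k_+(m),r_+(m)$ for $a\ge0$, and $k_-(m),r_-(m)$ for $a\le0$. Since $r_+$ strictly decreases and $r_-$ strictly increases with $m$, the function $\rho$ is strictly increasing.

Introduce the arclength $s=\int_0^tV^{-1/2}dt\in[-L',L]$, and write $\sqrt V=U_a(s)$. We omit the subscript $a$ when it is fixed. With a dot for $d/ds$,

$$\dot y=aU,\qquad \dot U=-f,\qquad \ddot U=-\big(1+(n-1)y^{-n}\big)U. \tag{4}$$

Since $y=U=1$ and $\dot U=0$ at $s=0$, this gives

$$U_a(s)=1-\frac n2s^2+\frac{n(n-1)}6\,a\,s^3+O(s^4). \tag{5}$$

On $[0,L]$ the function $U$ decreases strictly from $1$ to $0$. We write $U^{-1}$ for the inverse of this branch. Define $F=F_a$ and $q=q_a$ on $[0,1]$ by

$$F(U)=\dot U^2,\qquad q(U)=y^{-n}\qquad(0\le s\le L).$$

These functions are continuous on $[0,1]$. They are also smooth in $(a,v)\in\mathbb R\times[0,1)$, by the implicit function theorem applied to $V(t)=v^2$. By (3) we have $af/y=1-q$, so (4) gives

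$$F'(v)=-2v\big(1+(n-1)q\big),\qquad F\,q'(v)=nv\,q(1-q). \tag{6}$$

In particular, $F$ decreases strictly from $F(0)=k(a)^2$ to $F(1)=0$. On $[0,1)$ we have $q<1$ if $a>0$ and $q>1$ if $a<0$. Integrating $F'$ therefore gives

$$k(a)<\sqrt n<k(-a)\qquad\text{for }a>0. \tag{7}$$

## 3. The comparison principle

Fix $a\in\mathbb R$. In Lemmas 1 and 2, $v$ is a positive constant multiple of $u$, and $\Omega$ is an open subset of $\{0<v<1\}$. We put

$$w=|\nabla v|^2-F(v),$$

and $q,q'$ are evaluated at $v$.

**Lemma 1.** *If $w\le0$ on $\Omega$, then the zero set of $w$ in $\Omega$ is open. On that set $Z=q\,(g-n\,e\otimes e)$, where $e=\nabla v/|\nabla v|$.*

*Proof.* Equation (2) holds with $v$ in place of $u$. With (6), it gives

$$\nabla w=2v\big(Z(\nabla v)+(n-1)q\,\nabla v\big). \tag{8}$$

Divide by $2v$ and take the divergence. By (2) and (6) again,

$$\begin{aligned}\operatorname{div}\frac{\nabla w}{2v}&=v|Z|^2+(n-1)\big(q'|\nabla v|^2-nvq\big)\\&=v\big(|Z|^2-n(n-1)q^2\big)+(n-1)q'w.\end{aligned}$$

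Near a zero of $w$ we have $\nabla v\ne0$, because $F(v)>0$. There the tensor $B=Z-q(g-n\,e\otimes e)$ satisfies

$$|B|^2=|Z|^2+2nq\,Z(e,e)+n(n-1)q^2,$$

while (8) gives

$$Z(e,e)=\frac{\langle\nabla v,\nabla w\rangle}{2v|\nabla v|^2}-(n-1)q.$$

Combining the last three formulas, we obtain

$$\operatorname{div}\frac{\nabla w}{2v}+\frac{nq}{|\nabla v|^2}\langle\nabla v,\nabla w\rangle-(n-1)q'w=v|B|^2\ge0. \tag{9}$$

By Hopf's maximum principle, $w$ vanishes near each of its zeros. Then (9) gives $B=0$ there. ∎

**Lemma 2 (comparison).** *If $w\le0$ on $\overline\Omega\setminus\Omega$, then $w\le0$ on $\Omega$.*

*Proof.* For $0\le\tau\le1$, consider on the compact set $\overline\Omega$ the function

$$w_\tau=|\nabla(\tau v)|^2-F(\tau v).$$

We have $w_0<0$ and $w_1=w$. If $w$ is positive somewhere, then by continuity $\max w_\tau=0$ for some $\tau\in(0,1)$. On $\overline\Omega\setminus\Omega$,

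$$\tau^2|\nabla v|^2\le\tau^2F(v)\le\tau^2F(\tau v)<F(\tau v).$$

So the zero set of $w_\tau$ is a nonempty compact subset of $\Omega$. It is open by Lemma 1 applied to $\tau v$. This is impossible, since $M$ is connected and $\Omega\ne M$. ∎

**Proposition 3.** *Let $N$ be a region with $\kappa(N)\le k(a)$. Then $|\nabla u|^2\le F_a(u)$ on $N$, and one of the following holds.*

1. *The inequality is strict on $N\setminus\partial N$.*
2. *The triple is covered by a model of mass $m(a)$. The covering is an isometry if $a\ne0$ or if there is more than one region.*

*Proof.* The inequality holds on $\partial N$ by hypothesis, and both sides vanish on $\{u=1\}$. By Lemma 2 it holds on the connected open set $N\setminus\partial N$. By Lemma 1, either it is strict there, or

$$|\nabla u|^2=F(u)\quad\text{and}\quad Z=q(g-n\,e\otimes e)\qquad\text{on }N.$$

Assume the latter. We first identify $N$, and then $M$.

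The function $s=U^{-1}\circ u:N\to(0,L]$ is smooth and proper, with $|\nabla s|=1$. Its gradient flow identifies $N$ with $(0,L]\times E$, where $E$ is closed and connected, and $g=ds^2+g_s$. On vectors tangent to $E$ we have $\nabla^2u=U(q-1)g_s$, so

$$\tfrac12\,\partial_sg_s=\nabla^2s=\frac{\nabla^2u}{\dot U}=\frac{U(1-q)}f\,g_s=\frac{\dot y}y\,g_s.$$

Hence $g_s=y^2g_E$ for a fixed metric $g_E$. On the same vectors $\mathrm{Ric}=(n-1+q)g$, so the Ricci formula for warped products gives

$$\mathrm{Ric}_{g_E}=\big((n-1+q)y^2+y\ddot y+(n-2)\dot y^2\big)g_E.$$

Letting $s\to0$, we find $\mathrm{Ric}_{g_E}=(n+(n-2)a^2)g_E=(n-2)r_0^{-2}g_E$. Thus $N$ is the half $\{s>0\}$ of the model with $h=r_0^{-2}g_E$.

Now prolong the $s$-lines, which are the normal geodesics of the analytic hypersurface $\{s=L/2\}$. By analyticity, $u=U(s)$ continues to hold along each of them, so each reaches $\partial M$ exactly at $s=-L'$. This defines a smooth map $\Phi:[-L',L]\times E\to M$, analytic in the interior. Again by analyticity, $\Phi^*g=ds^2+y^2g_E$ everywhere. So $\Phi$ is a local isometry taking interior to interior and boundary to boundary. By compactness it is a covering.

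The end $\{L\}\times E$ is mapped bijectively onto $\partial N$. Hence $\Phi$ has one sheet unless the other end is also mapped onto $\partial N$. In that case $k(-a)=k(a)$, so $a=0$ by (7). Moreover $\partial M=\partial N$, so $N$ is the only region. ∎

## 4. Proof of Theorem A

**Lemma 4.** *Let $N$ be a region and $p\in\Sigma_N$. Near $p$, the sets $\Sigma_N$ and $\{u=1\}$ coincide and form a smooth hypersurface, with $N$ on one side and a different region on the other. Along it $\nabla^2u=-n\,\nu\otimes\nu$, where $\nu$ is a unit normal.*

*Proof.* Since $N$ is open, $p\notin N$. So $u(p)=1$, $\nabla u(p)=0$ and $\Delta u(p)=-n$. Choose coordinates with $\partial_1^2u(p)\ne0$. In a suitable small neighbourhood $O$ of $p$, the set $\Gamma=\{\partial_1u=0\}$ is a smooth hypersurface that cuts $O$ into two connected halves.

Since $\Gamma$ contains $O\cap\{u=1\}$, each half lies in a single region. One half lies in $N$, because $N$ is open and meets $O$. The other does not, since otherwise $O\subset\overline N$, contrary to $p\in\Sigma_N$. Therefore, within $O$,

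$$\Gamma\subset\Sigma_N\subset\{u=1\}\subset\Gamma.$$

Finally, $\nabla u=0$ along $\Gamma$, so $T\Gamma$ lies in the kernel of $\nabla^2u$. The trace of $\nabla^2u$ is $-n$. ∎

*Proof of Theorem A.* Choose $a\ge0\ge b$ with $m(a)=m_+$ and $m(b)=m_-$. Then $\kappa(N_+)\le k(a)$ and $\kappa(N_-)\le k(b)$. By Proposition 3,

$$|\nabla u|^2\le F_a(u)\ \text{ on }N_+,\qquad |\nabla u|^2\le F_b(u)\ \text{ on }N_-.$$

**Claim.** *If $c\in\mathbb R$ and $|\nabla u|^2\le F_c(u)$ on $N_+\cap\{u>\frac12\}$, then $c+b\le0$.*

Take $p\in\overline{N_+}\cap\overline{N_-}\subset\Sigma_{N_+}$. By Lemma 4, there is a unit speed geodesic $\gamma$, normal to $\Sigma_{N_+}$ at $\gamma(0)=p$, with $\gamma(\pm s)\in N_\pm$ for small $s>0$. Since $(u\circ\gamma)''(0)=-n$,

$$u(\gamma(s))+u(\gamma(-s))=2-ns^2+O(s^4).$$

The hypothesis of the claim says that $U_c^{-1}\circ u$ has gradient of norm at most $1$ on $N_+\cap\{u>\frac12\}$. This function tends to $0$ at $p$. So for small $s>0$ we have $U_c^{-1}(u(\gamma(s)))\le s$, that is, $u(\gamma(s))\ge U_c(s)$. Likewise $u(\gamma(-s))\ge U_b(s)$. Adding these inequalities and using (5),

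$$2-ns^2+O(s^4)\ \ge\ 2-ns^2+\frac{n(n-1)}6(c+b)s^3.$$

This proves the claim.

Taking $c=a$ gives $|a|\le|b|$, that is, $m_-\le m_+$.

Now let $m_-=m_+$, so that $a+b=0$. Suppose that alternative 1 of Proposition 3 holds for $N_+$. Then $|\nabla u|^2<F_a(\frac12)$ on the compact set $N_+\cap\{u=\frac12\}$. By continuity in the parameter, $|\nabla u|^2\le F_c(\frac12)$ on this set for some $c>a$. On $\{u=1\}$ we have $|\nabla u|^2=0=F_c(1)$.

Lemma 2 now gives $|\nabla u|^2\le F_c(u)$ on $N_+\cap\{u>\frac12\}$. By the claim, $c+b\le0$, which contradicts $c>a=-b$.

So alternative 2 holds. There are at least two regions, and hence the triple is isometric to a model of mass $m_+$. ∎

## 5. The area bounds

Choose $a$ with $m(a)=m$, taking $a\ge0$ if $N$ is outer and $a\le0$ if $N$ is inner. Then $\kappa(N)=k(a)$ and $r_\pm(m)=\rho(a)$.

*Proof of Theorem B.* Let $c\in\mathbb R$ and let $v$ be a positive multiple of $u$. Suppose that $w=|\nabla v|^2-F_c(v)$ vanishes on $S$ and is nonpositive near $S$. The inward unit normal of $S$ is $\nu=\nabla v/|\nabla v|$. We must have

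$$Z(\nu,\nu)+(n-1)q_c(0)\le0\quad\text{on }S,$$

since otherwise (8) would make $w$ increase along an inward normal geodesic. As $S$ is totally geodesic, the Gauss equation gives $R^S=R-2\,\mathrm{Ric}(\nu,\nu)=(n-1)(n-2)-2Z(\nu,\nu)$. Hence

$$R^S\ge(n-1)\big(n-2+2q_c(0)\big)=\frac{(n-1)(n-2)}{\rho(c)^2}. \tag{10}$$

The last equality is the second formula in (3), evaluated at $t_+$. By Proposition 3 we may take $v=u$ and $c=a$, which proves the inequality.

For rigidity, it suffices to show that alternative 1 makes the inequality strict at every point. Assume alternative 1, take $c<a$ close to $a$, and set

$$v=\frac{k(c)}{k(a)}\,u,\qquad \Omega=N\cap\{0<u<\tfrac12\}.$$

Then $w\le0$ on $\partial N$, with equality on $S$. If $c$ is close enough to $a$, continuity gives $v<1$ on $\overline\Omega$ and $w<0$ on the compact set $N\cap\{u=\frac12\}$. By Lemma 2, $w\le0$ on $\Omega$. So (10) holds for this $c$. Since $\rho(c)<\rho(a)$, the inequality of the theorem is strict. ∎

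*Proof of Theorem C.* Define $G>0$ on $[0,1)$ by $G(U)=y^{n-1}f$, for $0<s\le L$. Since $\frac d{dt}(y^{n-1}f)=ny^{n-1}$, we have $G'(v)=-nvG/F$. By Proposition 3, the vector field $X=\nabla u/G(u)$ on $N$ satisfies

$$\operatorname{div}X=\frac{nu}{FG}\big(|\nabla u|^2-F\big)\le0,$$

and $|X|\le(r_0/r_\pm)^{n-1}$ on $\partial N$. For a regular value $\lambda\in(0,1)$ of $u$, the divergence theorem gives

$$\int_{N\cap\{u=\lambda\}}|X|+\int_{N\cap\{u<\lambda\}}|\operatorname{div}X|=\int_{\partial N}|X|\le\Big(\frac{r_0}{r_\pm}\Big)^{n-1}|\partial N|. \tag{11}$$

If $\Sigma_N$ is empty, the inequality of the theorem holds strictly. Otherwise, by Lemma 4, $\Sigma_N$ is a closed hypersurface with a one-sided collar in $N$. Let $d$ be the distance to $\Sigma_N$. In a thin collar, uniformly as $d\to0$,

$$1-u\sim\tfrac n2d^2,\qquad -\partial_du\sim|\nabla u|\sim nd.$$

By (6), $F(u)\sim2n(1-u)\sim n^2d^2$. Since $G=y^{n-1}\sqrt F$ and $y\to1$, it follows that $|X|\to1$ uniformly.

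For $\lambda$ close to $1$, the part of $\{u=\lambda\}$ in the collar is a graph over $\Sigma_N$ whose height tends uniformly to zero. Its area is therefore at least $(1-o(1))|\Sigma_N|$. Letting $\lambda\to1$ in (11) through regular values, which exist by Sard's theorem, we obtain

$$|\Sigma_N|+\int_N|\operatorname{div}X|\le\Big(\frac{r_0}{r_\pm}\Big)^{n-1}|\partial N|.$$

This proves the inequality. Equality in the theorem forces $\operatorname{div}X\equiv0$, so alternative 2 holds. Since $\Sigma_N\neq\emptyset$, there is a second region, and the triple is isometric to a model of mass $m$. Conversely, equality holds in such a model, since its slices have area proportional to $r^{n-1}$. ∎

## References

Theorem numbers in [BM2] and [BCM] refer to the arXiv versions.

[BQ] D. Bakry and Z. Qian, *Some new results on eigenvectors via dimension, diameter, and Ricci curvature*, Adv. Math. 155 (2000), 98–153.

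[BS] R. Beig and W. Simon, *On the uniqueness of static perfect-fluid solutions in general relativity*, Comm. Math. Phys. 144 (1992), 373–390.

[BCM] S. Borghini, P. T. Chruściel and L. Mazzieri, *On the uniqueness of Schwarzschild–de Sitter spacetime*, Arch. Ration. Mech. Anal. 247 (2023); arXiv:1909.05941.

[BM1] S. Borghini and L. Mazzieri, *On the mass of static metrics with positive cosmological constant – I*, Class. Quantum Grav. 35 (2018); arXiv:1710.10990.

[BM2] S. Borghini and L. Mazzieri, *On the mass of static metrics with positive cosmological constant – II*, Comm. Math. Phys. 377 (2020); arXiv:1711.07024.

[C] P. T. Chruściel, *On analyticity of static vacuum metrics at non-degenerate horizons*, Acta Phys. Polon. B 36 (2005), 17–26.

[CS] P. T. Chruściel and W. Simon, *Towards the classification of static vacuum spacetimes with negative cosmological constant*, J. Math. Phys. 42 (2001), 1779–1817; arXiv:gr-qc/0004032.

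[GT] D. Gilbarg and N. S. Trudinger, *Elliptic Partial Differential Equations of Second Order*, 2nd ed., Springer, 1983.

[K] P. Kröger, *On the spectral gap for compact manifolds*, J. Differential Geom. 36 (1992), 315–330.

[LN] D. A. Lee and A. Neves, *The Penrose inequality for asymptotically locally hyperbolic spaces with nonpositive mass*, Comm. Math. Phys. 339 (2015), 327–352.

[LR] P. G. LeFloch and L. Rozoy, *Schwarzschild–de Sitter space is not rigid*, arXiv:2611.31019.

[Mc] S. McCormick, *Static systems with many black holes and positive cosmological constant*, arXiv:2612.13691.

[MzH] H. Müller zum Hagen, *On the analyticity of static vacuum solutions of Einstein's equations*, Proc. Cambridge Philos. Soc. 67 (1970), 415–421.
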